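# A short proof of the 0–1 law for fixed points of nonexpansive maps in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravasini and Thimm proved that, for the topology of pointwise convergence, the generic nonexpansive self-map of a closed convex set in a separable Hilbert space has a fixed point if the set is "somewhat bounded", and has none otherwise. We give a short proof from Banach's contraction principle, weak compactness and the nearest point projection. The method also answers their two questions on generic uniqueness of the fixed point and generic convergence of the iterates.

## 1. Introduction

Let $C$ be a nonempty closed convex subset of a real separable Hilbert space $H$. Let $\mathcal N$ be the space of nonexpansive (that is, 1-Lipschitz) maps $C\to C$, with the topology of pointwise convergence. If $(a_k)$ is a dense sequence in $C$, this topology is induced by the complete metric
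$$d(f,g)=\sum_{k\ge1}2^{-k}\min\{1,\|f(a_k)-g(a_k)\|\};$$
compare [2]. Let $\mathcal F\subseteq\mathcal N$ be the set of maps that have a fixed point.

Following [8], call $C$ **somewhat bounded** if there are $x_0\in C$ and a finite-dimensional subspace $F\subseteq H$ such that $C-x_0$ contains a neighborhood of $0$ in $F$ and $(C-x_0)\cap F^\perp$ is bounded. Otherwise call $C$ **totally unbounded**. (The definition in [8] leaves out singletons. We count them as somewhat bounded, as part (B) below requires.)

**Theorem 1** (Ravasini–Thimm [8, Theorems 3.4, 4.1 and 4.2]).

* **(A)** *If $C$ is somewhat bounded, then $\mathcal F$ contains a dense open subset of $\mathcal N$.*
* **(B)** *If $C$ is totally unbounded, then $\mathcal F$ is meager in $\mathcal N$.*

*In particular, $\mathcal F$ is either meager or contains a dense open set.*

### Previous results

For bounded $C$ one has $\mathcal F=\mathcal N$. This is the Hilbert space case [3] of the Browder–Göhde–Kirk theorem. Ray [9] proved the converse, and Sine [10] gave a short proof of it. Generic fixed point theorems go back to De Blasi and Myjak [4]. Bargetz, Reich and Thimm [2] studied them on unbounded domains.

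To my knowledge, the only previous proof of Theorem 1 is the one in [8]. For (A), it encloses $C$ in a cone-like region and proves a covering lemma with explicit radii. It then prescribes a map on a finite net, extends it by the Kirszbraun–Valentine theorem, and applies the Browder–Göhde–Kirk theorem on an invariant ball. For (B), it compresses a given map to a shrunken polytope, adds a drift in an orthogonal direction, follows a long orbit, and shows that this orbit is stable under perturbation.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses neither the Kirszbraun–Valentine theorem nor the Browder–Göhde–Kirk theorem, and it needs no covering lemma, nets or iterates. It is organized around one notion.

**Definition.** A sequence $(z_n)$ in $C$ is **escaping** if $\|z_n\|\to\infty$ and $z_n/\|z_n\|\to0$ weakly. (Zero terms are discarded.)

If maps converge to a strict contraction and their fixed points go to infinity, these points form an escaping sequence. Conversely, an escaping sequence lets us perturb any map so that its fixed points, if any, are far away. These two facts give the 0–1 law. It then remains to check that escaping sequences exist exactly in the totally unbounded sets.

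The proof shows slightly more than (A): *every* strict contraction is an interior point of $\mathcal F$. It also leads to the following result, which is not needed for Theorem 1.

**Theorem 2.** *Let $C$ be somewhat bounded. Every $f$ in a residual subset of $\mathcal N$ has a unique fixed point $p$, and $f^k(x)\to p$ in norm for all $x\in C$.*

In [8], uniqueness is proved for strictly convex $C$, and convergence for locally uniformly rotund $C$. Questions 1 and 2 of [8, Section 6] ask whether these hypotheses can be dropped. Theorem 2 answers both affirmatively.

### Borrowed ideas

Lemma 3(a) is the demiclosedness argument of Browder [3] and Opial [7], applied to a sequence of maps. Passing to weak limits of $z_n/\|z_n\|$ is standard in recession analysis, and the absence of escaping sequences appears in the study of well-positioned sets [1, 6]. The orthogonal drift in Proposition 5 comes from [8]; compare also [10]. The first half of the proof of Lemma 6 is a qualitative form of [8, Lemma 3.2]. No result from these papers is assumed.

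## 2. Proof of Theorem 1

We use Banach's contraction principle and the following textbook facts (see [5]). Bounded sequences in $H$ have weakly convergent subsequences. Closed convex sets are weakly closed. The nearest point projection $P\colon H\to C$ is nonexpansive and satisfies
$$\langle x-Px,\;z-Px\rangle\le0\qquad(x\in H,\ z\in C).\tag{1}$$

All the notions above are invariant under translation, so we assume $0\in C$. The strict contractions (maps with Lipschitz constant less than $1$) are then dense in $\mathcal N$, because $tf\to f$ as $t\uparrow1$.

Let $\mathcal F_r$ be the set of $f\in\mathcal N$ that have a fixed point of norm at most $r$. Thus $\mathcal F=\bigcup_{r=1}^\infty\mathcal F_r$.

**Lemma 3.** *Let $f_n\to f$ in $\mathcal N$, and let $f_n(p_n)=p_n$.*

* **(a)** *If $p_n\to p$ weakly, then $f(p)=p$. Consequently, each $\mathcal F_r$ is closed.*
* **(b)** *If $\|p_n\|\to\infty$ and $f$ is a strict contraction, then $(p_n)$ is escaping.*

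*Proof.* For $y\in C$ we have $\|(f_n(y)-y)-(p_n-y)\|=\|f_n(y)-f_n(p_n)\|\le\|p_n-y\|$. Squaring gives
$$\|f_n(y)-y\|^2\le2\langle f_n(y)-y,\;p_n-y\rangle.\tag{2}$$

(a) Take $y=p\in C$. The right side of (2) tends to $0$, so $f(p)=p$. Closedness of $\mathcal F_r$ follows, since a sequence in a closed ball has a subsequence converging weakly to a point of that ball.

(b) Let $u$ be the weak limit of a subsequence of $p_n/\|p_n\|$. It suffices to show that $u=0$. Dividing (2) by $\|p_n\|$ and passing to the limit gives $\langle y,u\rangle\le\langle f(y),u\rangle$ for all $y\in C$. For each $s>0$ the points $sp_n/\|p_n\|$ eventually lie in $C$, so $su\in C$. If $L<1$ is the Lipschitz constant of $f$, then
$$s\|u\|^2\le\langle f(su),u\rangle\le\bigl(\|f(0)\|+Ls\|u\|\bigr)\|u\|.$$
Letting $s\to\infty$ gives $u=0$. ∎

**Proposition 4.** *If $C$ has no escaping sequence, then every strict contraction $g\in\mathcal N$ is an interior point of some $\mathcal F_r$.*

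*Proof.* Suppose not. Then for each $n$ the open set $\{f:d(f,g)<1/n\}\setminus\mathcal F_n$ is nonempty, so it contains a strict contraction $f_n$. By Banach's principle $f_n$ has a fixed point $p_n$, and $\|p_n\|>n$. By Lemma 3(b), the sequence $(p_n)$ is escaping, a contradiction. ∎

**Proposition 5.** *If $C$ has an escaping sequence $(z_n)$, then every $\mathcal F_r$ is nowhere dense.*

*Proof.* Since $\mathcal F_r$ is closed, it suffices to approximate a given $f\in\mathcal N$ by maps outside $\mathcal F_r$. Put $e_n=z_n/\|z_n\|$, and let $Q_nx=x-\langle x,e_n\rangle e_n$ be the orthogonal projection onto $e_n^\perp$. Extend $f$ to $H$ by $T=f\circ P$, and define
$$T_n(x)=Q_nT(Q_nx)+\bigl(\langle x,e_n\rangle+\|z_n\|^{-1/2}\bigr)e_n .$$
On the orthogonal sum $H=e_n^\perp\oplus\mathbb Re_n$, this acts as a nonexpansive map on the first summand and as a translation on the second. Hence $T_n$ is nonexpansive.

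Since $e_n\to0$ weakly, we have $Q_nx\to x$ for every $x$. It follows that $T_n\to T$ pointwise, so the maps $f_n=P\circ T_n|_C$ converge to $f$ in $\mathcal N$.

Suppose that $f_n(p)=p$. We use in turn the definition of $T_n$, inequality (1) with $x=T_n(p)$ and $z=z_n$, and the bound $\|T_n(p)\|\le\|p\|+\|T_n(0)\|$. They give
$$\|z_n\|^{1/2}=\langle T_n(p)-p,\;z_n\rangle\le\langle T_n(p)-p,\;p\rangle\le\|T_n(0)\|\,\|p\|.$$
The left side tends to infinity, while $T_n(0)\to f(0)$. So $f_n\notin\mathcal F_r$ for all large $n$. ∎

The two propositions already prove the 0–1 law. The last step identifies the two cases.

**Lemma 6.** *$C$ has an escaping sequence if and only if it is totally unbounded.*

*Proof.* Suppose that $(z_n)$ is escaping and that $C$ is somewhat bounded, with $x_0$ and $F$ as in the definition. After a translation, $x_0=0$. Write $z_n/\|z_n\|=v_n+w_n$ with $v_n\in F$ and $w_n\in F^\perp$. As $F$ is finite-dimensional, $\|v_n\|\to0$, and so $\|w_n\|\to1$. Fix $s>0$. For large $n$, both $2s(v_n+w_n)$ and $-2sv_n$ lie in $C$, and hence so does their midpoint $sw_n$. Thus $C\cap F^\perp$ is unbounded, a contradiction.

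Conversely, let $C$ be totally unbounded. Take $(a_k)$ dense in $C$ and put $F_n=\operatorname{span}\{a_1,\dots,a_n\}$. The convex set $C\cap F_n$ contains $0$ and a basis of $F_n$, so it has an interior point $c_n$ relative to $F_n$. Therefore $(C-c_n)\cap F_n^\perp$ is unbounded. Choose $z_n\in C$ with $z_n-c_n\perp F_n$ and $\|z_n\|\ge n(1+\|c_n\|)$. For $n\ge k$,
$$\frac{|\langle z_n,a_k\rangle|}{\|z_n\|}=\frac{|\langle c_n,a_k\rangle|}{\|z_n\|}\le\frac{\|a_k\|}{n}.$$
Since the unit vectors $z_n/\|z_n\|$ lie in the closed span of the $a_k$, they tend weakly to $0$. ∎

*Proof of Theorem 1.* If $C$ is somewhat bounded, Lemma 6 and Proposition 4 show that the interior of $\mathcal F$ contains all strict contractions, so it is dense. If $C$ is totally unbounded, Lemma 6 and Proposition 5 show that $\mathcal F=\bigcup_{r=1}^\infty\mathcal F_r$ is meager. ∎

## 3. Proof of Theorem 2

Keep $0\in C$ and the dense sequence $(a_i)$. For $j\ge1$, let $\mathcal G_j$ be the set of $f\in\mathcal N$ for which there are a fixed point $p$ of $f$ and an integer $k\ge1$ with
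$$\|f^k(a_i)-p\|<1/j\qquad(i=1,\dots,j).$$

**Step 1: each $\mathcal G_j$ has dense interior.** Let $\mathcal U\subseteq\mathcal N$ be nonempty and open, and put $\varepsilon=1/(2j)$. By Lemma 6 and Proposition 4, we may shrink $\mathcal U$ so that $\mathcal U\subseteq\mathcal F_r$ for some $r$. For $f\in\mathcal U$, let $m(f)$ be the least norm of a fixed point of $f$. It is attained, by Lemma 3(a) with $f_n=f$. Put $M=\sup_{\mathcal U}m\le r$.

The set $\{f\in\mathcal U:m(f)^2>M^2-\varepsilon^2\}$ is nonempty, and it is open because every $\mathcal F_t$ is closed. It therefore contains a strict contraction $g$. The unique fixed point $q$ of $g$ satisfies $\|q\|^2>M^2-\varepsilon^2$. Choose $k$ with $\|g^k(a_i)-q\|<\varepsilon$ for all $i\le j$.

We claim that $g$ is an interior point of $\mathcal G_j$. Let $f_n\to g$ with $f_n\in\mathcal U$, and choose fixed points $p_n$ of $f_n$ with $\|p_n\|\le M$. By Lemma 3(a), every weakly convergent subsequence of $(p_n)$ has limit $q$. Hence $p_n\to q$ weakly, and
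$$\limsup_n\|p_n-q\|^2=\limsup_n\|p_n\|^2-\|q\|^2\le M^2-\|q\|^2<\varepsilon^2 .$$
Also $f_n^k(a_i)\to g^k(a_i)$. This follows by induction on $k$ from the inequality $\|f_n(y)-g(x)\|\le\|y-x\|+\|f_n(x)-g(x)\|$. So for all large $n$ and all $i\le j$ we have $\|f_n^k(a_i)-p_n\|<2\varepsilon=1/j$, that is, $f_n\in\mathcal G_j$. This proves the claim.

**Step 2: conclusion.** By Step 1, the set $\bigcap_j\mathcal G_j$ is residual. Let $f$ belong to it. Applying $f$ does not increase the distance to a fixed point. So for each $j$, the orbits of $a_1,\dots,a_j$ eventually stay in one common ball of radius $1/j$. Hence the orbits of all the $a_i$ are Cauchy and have the same limit $p\in C$.

The $a_i$ are dense and every $f^k$ is nonexpansive, so $f^k(x)\to p$ for every $x\in C$. By continuity, $p$ is a fixed point. Any fixed point $x$ satisfies $x=f^k(x)\to p$, so $p$ is the only one. ∎
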